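\documentclass[aps,reprint,onecolumn,prl]{revtex4-1}
\usepackage{amssymb,amsmath,amsfonts}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Exponentially accurate integrability of the Dicke model for any number of atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Born-Oppenheimer invariant of the Dicke model is dressed into a second
integral of motion that is conserved up to an exponentially small error. The
dressed operator has exactly the spectrum of a pseudospin component. Its
error, measured per atom, is bounded with constants independent of the number
of atoms, the coupling and the two frequencies. The exponent is an explicit
function of the energy. In the superradiant phase it grows as $|E|^{3/2}$, so
that at resonance and strong coupling the conservation law covers all but a
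vanishing fraction of the depth of the wells. A four-atom example shows that
this exponent cannot be improved beyond a constant factor. Finally, the
conjecture that Born-Oppenheimer requantization becomes exact for many atoms
is proved for levels paired in increasing order, with a relative error
$O(1/N)$. This last law holds whether the motion is regular or chaotic.
\end{abstract}

\maketitle

{\em Introduction.-} The Dicke model \cite{Dicke} couples $N$ two-level atoms
to one mode of the field. It displays a superradiant transition, which has
been realized in optical cavities \cite{Baumann}, and it is a standard setting
for quantum chaos \cite{Emary,Review}. Although energy and parity are its only
known exact integrals at fixed pseudospin, its dynamics is regular in a wide
region above the ground state \cite{Chavez}.

Rela\~no, Bastarrachea-Magnani and Lerma-Hern\'andez \cite{Relano} explained
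this region by a Born-Oppenheimer approximation (BOA). They identified the
projection $J_{z'}$ of the pseudospin on its instantaneous precession axis as
an approximate second integral, and requantized the resulting bands. They also
found numerically that the relative error of the levels decays as $N^{-1.03}$,
and conjectured that it tends to zero. The approach was extended to a fast
boson in Ref.~\cite{Bastarrachea17}, and a different constant of motion, which
distinguishes the two wells, was proposed in Ref.~\cite{Corps}. In
Refs.~\cite{Relano,Bastarrachea17} the conservation of $J_{z'}$ rests on a
comparison of frequencies at the bottom of the bands and on numerical
diagonalization. To our knowledge, there is no bound on its violation, on its
lifetime, or on how they depend on $N$ and on the energy.

In this letter we construct a dressed version of $J_{z'}$ and prove that it is
conserved with exponential accuracy, uniformly in $N$, in an explicit range of
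energies.

Exponential accuracy by optimal truncation is a classical idea. It is known
for slow-fast classical systems \cite{Neishtadt}, for the quantum adiabatic
theorem \cite{Nenciu}, and for the BOA with an isolated band and a fixed fast
system \cite{Hagedorn,Martinez}. Normal forms that are uniform in $\hbar$ near
an equilibrium \cite{Bambusi}, or uniform in the size of a lattice with
bounded local terms \cite{Abanin,Gallone}, are also available. Our
construction follows this tradition, but those theorems do not give the
present result. Here the fast system grows with $N$, and the boson is
unbounded. Moreover, the smallest distance between bands is the atomic level
splitting, which need not exceed the frequency of the field. The separation of
time scales comes from the energy of the state.

We first state the result and its consequences. The next three sections
contain its proof. We then test the exponent against a solvable resonance, and
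close with the requantization conjecture.

\medskip
{\em The Dicke model and its dressed integral of motion.-} With $\hbar=1$,
$j=N/2$, and the zero-point energy included, the Hamiltonian is
\begin{equation}
H=\frac{\omega}{2}(p^2+q^2)+\omega_0J_z+\frac{2\gamma}{\sqrt j}\,qJ_x ,
\qquad \omega,\omega_0,\gamma>0 .
\end{equation}
Its spectrum is discrete, and it commutes with the parity, which reverses
$q,p,J_x,J_y$. We use the variables
\begin{equation}
X=\frac{2\gamma q}{\sqrt j},\qquad Y=\frac{2\gamma\omega p}{\sqrt j}
=-\frac{i\kappa}{j}\partial_X,\qquad \kappa=4\gamma^2\omega ,
\end{equation}
so that
\begin{equation}
H=T+\omega_0J_z+XJ_x,\qquad T=\frac{j}{2\kappa}(Y^2+\omega^2X^2).
\end{equation}
The Larmor frequency is $B=\sqrt{\omega_0^2+X^2}$, and the invariant of
Ref.~\cite{Relano} is
\begin{equation}
J_{z'}=\frac{\omega_0J_z+XJ_x}{B}=RJ_zR^\dagger,\qquad
R=e^{-i\theta J_y},\qquad \theta=\arctan(X/\omega_0).
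\end{equation}
Let $\Pi_E$ project on the energies not exceeding $E$, and put
$E_+=\max(E,0)$. We define
\begin{equation}
\Omega=\max\Big(\omega_0,-\frac Ej\Big),\qquad
\nu^2=\omega^2+\frac{\kappa\,(\Omega+E_+/j)}{\Omega^2},\qquad
\Lambda=\frac{\Omega}{\nu}.
\label{eq:Lambda}
\end{equation}
On classical orbits of energy at most $E$ one has $B\ge\Omega$ and
$|\dot X|/B\le\sqrt2\,\nu$. Thus $\Lambda$ is the ratio of the fast to the
slow frequency in the least favorable part of the energy shell. Unless
otherwise stated, $C$ and $c$ denote positive numerical constants, which may
change from line to line.

\medskip
{\bf Theorem 1.} {\em For all $j,\omega,\omega_0,\gamma$ and $E$ there is an
operator $\cJ$, unitarily equivalent to $J_z$ and commuting with the parity,
such that}
\begin{align}
\|(\cJ-J_{z'})\Pi_E\|&\le Cj/\Lambda, \label{eq:close}\\
\|[e^{-iHt},\cJ]\,\Pi_E\|&\le Cj\,(1+\Omega|t|)\,e^{-c\Lambda}
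\qquad\text{\em for all real }t. \label{eq:main}
\end{align}

The operator $\cJ$ depends on $E$, and its eigenvalues are exactly
$m'=-j,\dots,j$. The factor $j$ in both bounds is just the norm of $\cJ$.
Writing $\delta_E=Cje^{-c\Lambda}$, we obtain the following consequences.

{\em i)} The undressed invariant is conserved for exponentially long times.
Equations (\ref{eq:close}) and (\ref{eq:main}) give
\begin{equation}
\|[e^{-iHt},J_{z'}]\,\Pi_E\|\le Cj/\Lambda\qquad\text{for}\quad
|t|\le e^{c\Lambda/2}/\Omega .
\label{eq:bare}
\end{equation}
This lower bound on the lifetime does not shrink as $N\to\infty$.

{\em ii)} Every eigenstate carries a quantum number $m'$, unless it is
exponentially close to a degeneracy. Let $\psi$ be a normalized eigenstate
with energy $E_i\le E$, at distance at least $\Gamma$ from all other levels of
its parity. By Eq.~(\ref{eq:main}),
$\|(e^{-i(H-E_i)t}-1)\cJ\psi\|\le\delta_E(1+\Omega|t|)$. Averaging over
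$0\le t\le4/\Gamma$ reduces the component of $e^{-i(H-E_i)t}\cJ\psi$
orthogonal to $\psi$ at least by half. Hence the standard deviation of $\cJ$
in $\psi$ is at most $\varsigma=2\delta_E(1+2\Omega/\Gamma)$. By Chebyshev's
inequality, one value $m'$ has probability at least $1-4\varsigma^2$. For
small $\varsigma$, the number of principal components used in
Ref.~\cite{Relano}, evaluated for $\cJ$, is therefore $1+O(\varsigma^2)$.

{\em iii)} At low energy, $H$ is exponentially close to a Hamiltonian
$\widetilde H$ that commutes exactly with $\cJ$. Let $E_0\le E$ be the
ground-state energy and $D=E-E_0+\Omega$. Take a smooth real function $g$
supported in $[E-2D,E]$, equal to $\lambda-E$ for
$E_0\le\lambda\le E-\Omega$, with $\|g''\|_1\le C$ and
$\|g'''\|_1\le C/\Omega$. Its Fourier transform obeys
$|\hat g(t)|\le C\min(D^2,t^{-2},\Omega^{-1}|t|^{-3})$, so
$\int|\hat g|(1+\Omega|t|)dt\le CD$. Since $g(H)=g(H)\Pi_E$,
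Eq.~(\ref{eq:main}) yields $\|[g(H),\cJ]\|\le CD\delta_E$. Therefore
\begin{equation}
\widetilde H=E+\int_{-\pi}^{\pi}\frac{d\varphi}{2\pi}\,
e^{i\varphi\cJ}g(H)e^{-i\varphi\cJ}
\quad\text{satisfies}\quad
[\widetilde H,\cJ]=0,\qquad
\|(H-\widetilde H)\Pi_{E-\Omega}\|\le CD\delta_E .
\end{equation}

{\em iv)} The range of validity is explicit. Put $f=\gamma/\gamma_c$, with
$\gamma_c=\sqrt{\omega\omega_0}/2$, and $E=-\epsilon j\omega_0$. The
superradiant wells correspond to $1\le\epsilon\le(f^2+f^{-2})/2$, and there
\begin{equation}
\Lambda=\frac{\omega_0}{\omega}\,\frac{\epsilon^{3/2}}{\sqrt{f^2+\epsilon}} .
\label{eq:wells}
\end{equation}
At the bottom, $\Lambda$ is of order $f^2\omega_0/\omega$, which is the
criterion of Ref.~\cite{Relano}. More generally, $\Lambda\gg1$ whenever
\begin{equation}
\epsilon\gg(f\omega/\omega_0)^{2/3},\qquad\text{that is,}\qquad
|E|/j\gg(4\gamma^2\omega)^{1/3}.
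\label{eq:threshold}
\end{equation}
At resonance this leaves out a fraction of order $f^{-4/3}$ of the depth of
the wells. If $\omega_0\gg\omega$ and $\omega_0^3\gg\kappa$, the theorem also
applies above the wells and in the normal phase. In Ref.~\cite{Relano},
$J_{z'}$ was seen to be a good quantum number up to $\epsilon\approx4$ for
$f=5$, $\omega_0=\omega$, and up to $\epsilon\approx1$ for $f=3$,
$\omega_0=5\omega$. Equation (\ref{eq:wells}) gives nearly the same value at
both limits, $\Lambda\approx1.5$ and $1.6$. This agreement is only indicative,
since we do not evaluate $C$ and $c$.

\medskip
{\em Confinement of the low-energy states.-} We now prove Theorem 1. For
bounded $\Lambda$ it holds with $\cJ=J_{z'}$ and a large $C$, so we assume
that $\Lambda$ exceeds a large numerical constant. We shall often use
\begin{equation}
\omega\le\nu,\qquad \kappa\le\nu^2\Omega,\qquad \omega_0\le\Omega,\qquad
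j\ge\tfrac12 .
\label{eq:basic}
\end{equation}
Primes on functions of $X$ denote derivatives, and $\psi$ is any unit vector
in the range of $\Pi_E$.

The first step is to show that $\psi$ avoids the regions of small $B$ and of
large $Y/B$. We use exponential weights in the heat equation, as in
Ref.~\cite{Davies}. The Fock components of an eigenvector satisfy
$\|\psi_k\|\le\mathrm{const}\cdot k^{-1/2}(\|\psi_{k-1}\|+\|\psi_{k+1}\|)$ for
large $k$, and so they decay faster than any exponential. Hence $\psi(X)$ is
entire and of Schwartz class on horizontal lines, which justifies the
manipulations below.

Fix $0<\tau\le1/\omega$ and a real $\sigma$. For $0\le t\le\tau$ put
\begin{equation}
u_t(X)=e^{-jtB(X)}\,\big(e^{(\tau-t)H}\psi\big)(X+i\sigma t/\tau),
\qquad\text{so that}\quad \|u_0\|\le e^{\tau E}.
\end{equation}
Differentiation gives
\begin{align}
\mathrm{Re}\langle u,\partial_tu\rangle={}&
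-\langle u,(jB+\omega_0J_z+XJ_x)u\rangle
+\frac{\sigma}{\tau}\,\mathrm{Re}\langle u,iu'\rangle
-\frac{\kappa}{2j}\|u'\|^2 \nonumber\\
&+\frac{j\kappa t^2}{2}\|B'u\|^2
-\frac{j\omega^2}{2\kappa}\Big\langle u,
\Big(X^2-\frac{\sigma^2t^2}{\tau^2}\Big)u\Big\rangle .
\end{align}
The first term is nonpositive, the next two add up to at most
$j\sigma^2\|u\|^2/(2\kappa\tau^2)$, and $|B'|\le1$. Integrating in $t$,
\begin{equation}
\|e^{-j\tau B}\psi(\cdot+i\sigma)\|\le
\exp\Big(\tau E+\frac{j\kappa\tau^3}{6}+\frac{2j\sigma^2}{3\kappa\tau}\Big).
\end{equation}
For an integer $l\ge1$ and $w>0$, we apply Cauchy's formula for $\psi^{(l)}$
on a circle of radius $\sigma=\kappa l/(jw)$. Real shifts change the weight by
at most a factor $e^{j\tau\sigma}$, and
$2j\tau\sigma\le j\kappa\tau^3+\kappa l^2/(j\tau w^2)$. We obtain
\begin{equation}
\|e^{-j\tau B}Y^l\psi\|\le w^l
\exp\Big(\tau E+j\kappa\tau^3+\frac{2\kappa l^2}{j\tau w^2}\Big),
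\label{eq:weight}
\end{equation}
which also holds for $l=0$.

Let $1\le l\le j\Lambda$, and let $r\ge0$ be an integer. The choice
$w=2^r\nu\Omega$, $\tau=l/(4^rj\Omega+E_+)\le1/\nu$ gives
$\|1_{B\le4^r\Omega}Y^l\psi\|\le(e^42^r\nu\Omega)^l$. We sum over the shells
$4^{r-1}\Omega<B\le4^r\Omega$, extending the first one down to $\Omega/8$, and
get
\begin{equation}
\|1_{B\ge\Omega/8}\,(\nu B)^{-l}Y^l\psi\|\le2(8e^4)^l .
\label{eq:allowed}
\end{equation}
If $\Omega>\omega_0$, then $E=-j\Omega$, and the choice $w=\nu\Omega$,
$\tau=1/(2\nu)$ gives
\begin{equation}
\|1_{B\le\Omega/2}\,Y^l\psi\|\le(e^4\nu\Omega)^l\,e^{-j\Lambda/8},
\qquad 0\le l\le j\Lambda .
\label{eq:forbidden}
\end{equation}

We next remove the region of small $B$ with a cutoff $\chi(X)$. If
$\omega_0\ge\Omega/8$, take $\chi=1$. Otherwise convolve the indicator of
$|X|\ge3\Omega/16$ with $\lfloor j\Lambda\rfloor$ normalized centered boxes of
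width $\Omega/(16j\Lambda)$, and with a narrow even mollifier. This standard
construction \cite{Hormander} gives $\chi=0$ for $|X|\le\Omega/8$, $\chi=1$
for $|X|\ge\Omega/4$, and
\begin{equation}
|(\kappa/j)^l\chi^{(l)}|\le(32\kappa/\nu)^l\le(32\nu\Omega)^l,
\qquad l\le j\Lambda .
\end{equation}
In both cases $B\ge\Omega/8$ on the support of $\chi$, and $B\le\Omega/2$ on
that of $1-\chi$.

We say that a Schwartz spinor $\phi$ is {\em $M$-confined} if it is supported
in $B\ge\Omega/8$ and $\|(\nu B)^{-l}Y^l\phi\|\le MC^l$ for
$0\le l\le j\Lambda/2$. We have
$[H,\chi]=-i\chi'Y-\kappa\chi''/(2j)$. The Leibniz rule and
Eqs.~(\ref{eq:allowed}) and (\ref{eq:forbidden}) then show that
\begin{equation}
\chi\psi\ \text{is $C$-confined},\qquad
[H,\chi]\psi\ \text{is $Cj\Omega e^{-j\Lambda/8}$-confined},\qquad
\|(1-\chi)\psi\|\le e^{-j\Lambda/8}.
\label{eq:confined}
\end{equation}

All the operators that we need are polynomials in six {\em letters},
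\begin{equation}
b=\frac{\Omega}{B},\qquad x=\frac XB,\qquad y=\frac{\{Y,B^{-1}\}}{2\nu},\qquad
s_z=\frac{J_z}{j},\qquad s_\pm=\frac{J_\pm}{2j},
\end{equation}
where $\{\cdot,\cdot\}$ is the anticommutator. They act on Schwartz spinors
and preserve supports. We also write $s_y=J_y/j=-i(s_+-s_-)$, and note that
\begin{equation}
Bb'=-bx,\qquad Bx'=1-x^2,\qquad
\tilde y\equiv(\nu B)^{-1}Y=y-\frac{i\kappa}{2j\nu\Omega^2}\,b^2x .
\label{eq:letters}
\end{equation}
A product of $\ell$ letters is a {\em word} of length $\ell$. For every word
$W$ and every $M$-confined $\phi$,
\begin{equation}
\|WR^\dagger\phi\|\le MC^{\ell}\qquad\text{if }\ell\le j\Lambda/6 .
\label{eq:word}
\end{equation}
Indeed, the spin letters have norm at most one and commute with $b,x,y$, so
they can be dropped. Moving $R^\dagger$ to the left replaces $y$ by
$y+\kappa\omega_0b^3s_y/(\nu\Omega^3)$, where the coefficient is at most one.
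We are left with at most $2^\ell$ words in $b,x,y$, of length at most $3\ell$,
acting on $\phi$. We expand each of them, from right to left, in the ordered
terms $b^\alpha x^\beta(\nu B)^{-l}Y^l$. By Eq.~(\ref{eq:letters}),
multiplying such a term by $y$ gives the term with $l+1$, plus corrections.
These raise $\alpha+\beta$ by at most three, and the moduli of their
coefficients add up to at most
\begin{equation}
(\alpha+2\beta+l+1)\,\frac{\kappa}{j\nu\Omega^2}\le\frac{C\ell}{j\Lambda}\le C .
\end{equation}
Since $b\le8$ and $|x|\le1$ on the support of $\phi$, Eq.~(\ref{eq:word})
follows.

\medskip
{\em The normal form.-} In the rotated frame the Hamiltonian reads
\begin{equation}
K=R^\dagger HR=H_{\rm BO}+j\nu v,\qquad H_{\rm BO}=T+BJ_z,\qquad
v=-\frac{\omega_0}{2\Omega}\{y,b\}s_y
+\frac{\kappa\omega_0^2}{2\nu\Omega^4}\,b^4s_y^2 ,
\end{equation}
because $R^\dagger YR=Y-\kappa\theta's_y$ and $\theta'=\omega_0/B^2$. The
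commutators of the letters close on polynomials. For $g=b$ or $x$,
\begin{gather}
j[s_z,s_\pm]=\pm s_\pm,\qquad j[s_+,s_-]=\tfrac12s_z,\qquad
j[y,g]=-\frac{i\kappa}{\nu\Omega^2}\,b^2\,Bg',\qquad
j[B,y]=\frac{i\kappa}{\nu\Omega}\,bx, \nonumber\\
[T,g]=-\frac{i\nu}{2}\{y,Bg'\},\qquad
[T,y]=i\nu\,\tilde y^\dagger x\tilde y+\frac{i\omega^2}{\nu}\,x
+\frac{i\kappa^2}{4j^2\nu}\,(B^{-1})''' ,
\label{eq:rules}
\end{gather}
and $\Omega^4(B^{-1})'''$ is a fixed polynomial in $b,x$.

For a polynomial $F$, let $|F|$ be the sum of the moduli of its coefficients,
and call the length of its longest word its length. Commutators are always
expanded letter by letter with the rules (\ref{eq:rules}). By
Eq.~(\ref{eq:basic}), the polynomials $v$, $j[\lambda,\lambda']$,
$[T,\lambda]/\nu$ and $j[B,\lambda]/\nu$, for any letters $\lambda,\lambda'$,
have bounded length and bounded $|\cdot|$. These bounds are the source of the
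uniformity in $j$. In particular, for polynomials $F,F'$ of lengths
$\ell,\ell'$,
\begin{equation}
\big|\,j[F,F']\,\big|\le C\ell\ell'\,|F|\,|F'| .
\label{eq:bracket}
\end{equation}

Let $F^{(\mu)}$ collect the words of $F$ that change $J_z$ by $\mu$, and
define
\begin{equation}
\cI F=\sum_{\mu\ne0}\frac{\{b,F^{(\mu)}\}}{2\mu},\qquad |\cI F|\le|F| .
\end{equation}
Using $[BJ_z,W]=B[J_z,W]+j[B,W]s_z$ and $Bb=\Omega$, we find
\begin{equation}
[H_{\rm BO},\cI F]=\Omega\,(F-F^{(0)})+\nu\,\Delta F,\qquad
|\Delta F|\le C(\ell+1)|F| ,
\label{eq:homological}
\end{equation}
where
$\nu\Delta F=[T,\cI F]+j[B,\cI F]s_z+\frac12[B,F-F^{(0)}]\,b$. If $F$ is
Hermitian, then $\cI F$ is anti-Hermitian and $\Delta F$ is Hermitian. We fix
a numerical constant $d$ such that $v$ has length at most $d$, and such that
$\cI$, $\Delta$ and the commutator increase the total length by at most $d$.

Put $\varepsilon=1/\Lambda$ and $n=\lfloor c_1\Lambda\rfloor\ge1$. Two small
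numerical constants are to be fixed, first $\eta$ and then $c_1$. The
constants $C$ below do not depend on them. We look for a Hermitian polynomial
$G=\sum_{k=1}^nz^kG_k$ in a formal parameter $z$, with $G^{(0)}=0$, and set
\begin{equation}
A(z)=j\,\cI G,\qquad K(z)=H_{\rm BO}+j\Omega\,h(z),\qquad
h(z)=\varepsilon zv-(1-z)\,\varepsilon\Delta G .
\end{equation}
The last term of $h$ postpones the error $\Delta G$ of
Eq.~(\ref{eq:homological}) by one order. It vanishes at $z=1$, so $K(1)=K$.
As formal power series,
\begin{gather}
e^{-A}K(z)e^{A}=H_{\rm BO}+j\Omega\,(G+\Phi),\\
\Phi=\varepsilon z(v+\Delta G)+(e^{-\ad A}-1)h
+\int_0^1(e^{-t\ad A}-1)(G+\varepsilon\Delta G)\,dt .
\end{gather}
The coefficient $\Phi_k$ of $z^k$ involves only $G_1,\dots,G_{k-1}$. We can
therefore define $G_k=-(\Phi_k-\Phi_k^{(0)})$ recursively, and then
$e^{-A}K(z)e^A$ commutes with $J_z$ through order $z^n$. By induction, $G_k$
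is Hermitian, is even under parity, and has length at most $(4k-3)d$.

To estimate it, let $\|F\|_*=\max_{1\le k\le n}k^3\eta^{-k}|F_k|$ for series
without constant term and with coefficients of length at most $4kd$. Put
$\rho=\|G\|_*$. Since
$k^3\sum_{0<i<k}i^{-2}(k-i)^{-2}\le Ck$, Eqs.~(\ref{eq:bracket}) and
(\ref{eq:homological}) give
\begin{equation}
\|[A,F]\|_*\le Cn\rho\,\|F\|_*,\qquad \|\Delta G\|_*\le Cn\rho,\qquad
\|zF\|_*\le8\eta^{-1}\|F\|_* .
\end{equation}
Consequently, for a numerical constant $C_1$,
\begin{equation}
\|\Phi\|_*\le\frac{C_1\varepsilon}{\eta}(1+n\rho)
+C_1\big(e^{C_1n\rho}-1\big)\Big[\rho+\frac{\varepsilon}{\eta}(1+n\rho)\Big].
\end{equation}
Let $\rho_0=4C_1\varepsilon/\eta$, so that $n\rho_0\le4C_1c_1/\eta$. For $c_1$
small enough, $n\rho_0\le1$ and the right-hand side is at most $\rho_0$
whenever $\rho\le\rho_0$. Applying this to the successive truncations of $G$,
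we conclude that
\begin{equation}
|G_k|\le\rho_0\,\eta^k/k^3,\qquad 1\le k\le n .
\label{eq:G}
\end{equation}

Now write $e^{A}J_ze^{-A}=j\sum_{k\ge0}z^kS_k$, with $S_0=s_z$. For every
$k\ge1$, including $k>n$, the polynomial $S_k$ has length at most $4kd$.
Equations (\ref{eq:bracket}) and (\ref{eq:G}) give
\begin{equation}
|S_k|\le\sum_{r\ge1}\frac{1}{r!}\sum_{k_1+\dots+k_r=k}\ \prod_{i=1}^r
Ck\,k_i|G_{k_i}|\le\eta^k\big(e^{Ck\rho_0}-1\big)
\le C\varepsilon\,(C\eta)^{k-1}.
\label{eq:S}
\end{equation}
In particular, $|S_k|\le(C\eta)^k$. Let $\cJ_n=j\sum_{k\le n}S_k$. The series
$e^AJ_ze^{-A}$ commutes with $K(z)$ through order $z^n$. Hence, exactly,
\begin{equation}
[K,\cJ_n]=j\Omega\sum_{\substack{1\le i\le n+1,\ 0\le k\le n\\ i+k>n}}
j[h_i,S_k],\qquad |h_i|\le C\eta^{i-1}.
\end{equation}
The sum has length at most $Cn$, and its coefficients add up to at most
$(C\eta)^n$. We apply Eq.~(\ref{eq:word}), with $\eta$ small enough to absorb
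its factor $C^\ell$. For every $M$-confined $\phi$ and every $L$ with
$n\le L\le8jn$, this yields
\begin{gather}
\|[K,\cJ_n]R^\dagger\phi\|\le Mj\Omega\,e^{-n},\label{eq:comm}\\
\|(\cJ_n-J_z)R^\dagger\phi\|\le CMj/\Lambda,\qquad
\|(\cJ_L-\cJ_n)R^\dagger\phi\|\le Mj\,e^{-n}.\label{eq:tails}
\end{gather}
Here and in the next section, all words have length at most
$Cjn\le j\Lambda/6$, provided that $c_1$ is small.

\medskip
{\em The unitary dressing.-} It remains to replace the differential operator
$\cJ_n$ by one with the spectrum of $J_z$. Apply all the words of length at
most $j\Lambda$ to the vectors $\xi=R^\dagger\chi\psi$, and let $P$ project on
the finite-dimensional space that they span. With $A=A(1)$, we define
\begin{equation}
U=e^{PAP},\qquad \cJ=RUJ_zU^\dagger R^\dagger .
\end{equation}
The operator $U$ is unitary, and $R$, $A$ and $P$ commute with the parity.

Take $L=8jn$. Let $[\,\cdot\,]_L$ denote a series truncated after $z^L$ and
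evaluated at $z=1$. For $0\le t\le1$ consider
\begin{equation}
\xi_1(t)=[e^{-tA(z)}]_L\,\xi,\qquad
\xi_2(t)=[e^{tA(z)}J_ze^{-A(z)}]_L\,\xi ,
\end{equation}
which lie in the range of $P$. The defects $\dot\xi_1+A\xi_1$ and
$\dot\xi_2-A\xi_2$ consist of terms of the series $Ae^{-tA}$ and
$Ae^{tA}J_ze^{-A}$ whose order is between $L+1$ and $L+n$. By
Eq.~(\ref{eq:word}), each factor $j\cI G_k$ in such a term contributes at most
$jC^k|G_k|$ to its norm. The majorant
$a(\zeta)=j\sum_kC^k|G_k|\zeta^k$ satisfies $a(e)\le j$ for small $\eta$, by
Eq.~(\ref{eq:G}). The two defects are therefore bounded by $Cje^{j-L}$ and
$Cj^2e^{2j-L}$, respectively.

We have $\xi_1(0)=\xi$, $\xi_2(0)=J_z\xi_1(1)$ and $\xi_2(1)=\cJ_L\xi$.
Duhamel's formula, applied to $\xi_1$ and then to $\xi_2$, gives
\begin{equation}
\|UJ_zU^\dagger\xi-\cJ_L\xi\|\le Cj^2e^{2j-L}\le Cje^{-n}.
\end{equation}
Put $Z=R\cJ_nR^\dagger\chi$. Together with Eqs.~(\ref{eq:confined}) and
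(\ref{eq:tails}), this shows that
\begin{equation}
\|(\cJ-Z)\Pi_E\|\le Cje^{-c\Lambda},\qquad
\|(Z-J_{z'})\Pi_E\|\le Cj/\Lambda ,
\label{eq:Z}
\end{equation}
and Eq.~(\ref{eq:close}) follows. Furthermore,
$[H,Z]\psi=R[K,\cJ_n]R^\dagger\chi\psi+R\cJ_nR^\dagger[H,\chi]\psi$. By
Eqs.~(\ref{eq:confined}), (\ref{eq:comm}) and (\ref{eq:tails}),
\begin{equation}
\|[H,Z]\Pi_E\|\le Cj\Omega\,\big(e^{-n}+je^{-j\Lambda/8}\big)
\le Cj\Omega\,e^{-c\Lambda}.
\end{equation}
The range of $\Pi_E$ is invariant under the evolution, so
$\|[e^{-iHt},Z]\Pi_E\|\le|t|\,\|[H,Z]\Pi_E\|$. With Eq.~(\ref{eq:Z}), this
proves Eq.~(\ref{eq:main}) and completes the proof of Theorem 1. \hfill$\square$

\medskip
{\em A test of the exponent.-} For $E\le-j\omega_0$, the bounds of Theorem 1
do not involve $\omega_0$. We can thus test them at small $\omega_0$, where
transitions between bands can be computed.

\medskip
{\bf Theorem 2.} {\em Let $j=2$, $\omega=1$ and $\gamma^2=k/3$. Let
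$E=n+\frac23-\frac k3\le-\frac56$, where $k\ge5$ and $n\ge0$ are integers.
There is an $\omega_0>0$ for which $\Lambda$ is comparable to
$|E|^{3/2}/\sqrt k$ and}
\begin{equation}
\|[e^{-iHt},J_{z'}]\,\Pi_E\|\ge\tfrac12\qquad\text{\em for some }\
0<t\le k^Ce^{C\Lambda}.
\end{equation}

In view of Eq.~(\ref{eq:bare}), the logarithm of the lifetime lies between two
constant multiples of $\Lambda$ whenever $\Lambda\gg\log k$. Hence neither the
exponential form of Eq.~(\ref{eq:main}) nor the power $3/2$ of the energy can
be improved in general. We do not claim that the bound is attained for every
set of parameters.

{\em Proof.} At $\omega_0=0$ the eigenstates are displaced Fock states
$|m,i\rangle$, with $J_x=m$ and energy $i+\frac12-km^2/3$. Distinct levels are
at least $1/3$ apart. The level $E^0=E-\frac16\le-1$ is spanned by
$\psi_1=|2,n+k\rangle$, $\psi_2=|1,n\rangle$ and their parity images. Within
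it, $J_z$ couples $\psi_1$ and $\psi_2$ only to each other. The modulus of the
matrix element is the overlap \cite{Cahill}
\begin{equation}
I=\frac{|u(\gamma)|}{\sqrt\gamma}\le1,\qquad
u(r)=\sqrt{\frac{n!}{(n+k)!}}\;r^{k+1/2}e^{-r^2/2}L_n^{(k)}(r^2).
\end{equation}
For $\omega_0<5/12$ we have $\Omega=|E|/2$ and $\kappa/\Omega\ge8$, which
gives the stated size of $\Lambda$.

We first bound $I$ from below. The function $u$ is a radial eigenfunction of
the planar oscillator. It satisfies $\int_0^\infty u^2dr=\frac12$,
$\int_0^\infty r^2u^2dr=\frac12(2n+k+1)\le k$, and
\begin{equation}
u''=Qu,\qquad Q=\frac{k^2-1/4}{r^2}+r^2-2(2n+k+1).
\end{equation}
Here $Q$ is convex, $0<Q(\gamma)<4|E^0|$, $Q(\sqrt k)<0$, and
$Q(\gamma)-Q(\sqrt k)\ge k$. Its zeros therefore obey
$\gamma<r_-\le\gamma+4|E^0|/\sqrt k$ and $r_+\le2\sqrt k$, and
\begin{equation}
\int_\gamma^{r_-}\sqrt Q\,dr\le8|E^0|^{3/2}/\sqrt k\le C\Lambda .
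\end{equation}
The maximum of $u^2$ is attained in $[r_-,r_+]$. By the two integrals above,
it is at least $1/(8\sqrt k)$. The function
$\mathcal E=u'^2+(k^{-1}+|Q|)u^2$ satisfies
\begin{equation}
|(\log\mathcal E)'|\le2\sqrt{\max(Q,0)}+k^{-1/2}+\frac{|Q'|}{k^{-1}+|Q|}.
\end{equation}
On $[\gamma,r_+]$, $|Q|$ is at most $Ck$ and has three monotone pieces, so the
last two terms integrate to at most $C\log k$. Thus
$\mathcal E(\gamma)\ge k^{-C}e^{-C\Lambda}$. Since $Q>0$ on $(0,\gamma]$, the
function $u$ is positive and increasing there. All the zeros of $L_n^{(k)}$
then exceed $\gamma^2$, and $0\le u'/u\le(k+\frac12)/\gamma$ at $r=\gamma$.
Hence $\mathcal E(\gamma)\le Ck\,u(\gamma)^2$, and
$I^2\ge k^{-C}e^{-C\Lambda}$.

Let $H_0=H-\omega_0J_z$, let $P_0$ be its eigenprojector at $E^0$, and put
$M=P_0-\omega_0(H_0-E^0)^{-1}(1-P_0)J_zP_0$. Then
$\|(H-E^0)M-\omega_0MP_0J_zP_0\|\le C\omega_0^2$. By Duhamel's formula,
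$\psi_1$ performs a Rabi oscillation with $\psi_2$, with coupling $\omega_0I$,
up to an error $C(\omega_0+\omega_0^2t)$. Choose $\omega_0=\delta I$, with
$\delta$ a small numerical constant, and $t=\pi/(2\delta I^2)$. Then
$e^{-iHt}\psi_1$ equals $\psi_2$, up to a phase and an error $C\delta$.

At each $X$, the matrix $J_{z'}-\mathrm{sgn}(X)J_x$ has norm at most
$C\omega_0/B$. The Hermite functions are uniformly bounded, so this operator
contributes $O(\sqrt{\omega_0})$ on $\psi_1$ and $\psi_2$. It follows that
$\|J_{z'}\psi_1\|=2+O(\sqrt\delta)$, whereas
$\|J_{z'}e^{-iHt}\psi_1\|=1+O(\sqrt\delta)$. Finally,
$\|(1-\Pi_E)\psi_1\|\le6\|(H-E^0)\psi_1\|\le12\delta$. Taking $\delta$ small
proves the theorem. \hfill$\square$

\medskip
{\em The requantization conjecture.-} The requantized levels of
Ref.~\cite{Relano} are the energies at which a connected component of
$\{\frac\omega2(p^2+q^2)+m'B\le E\}$ has an area equal to an integer multiple
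of $2\pi$. We collect those of all the bands in increasing order, with
multiplicity, and call them $E_k^{\rm req}$. The exact levels $E_k$ are
ordered in the same way. Let $je_0$ be the classical minimal energy.

\medskip
{\bf Theorem 3.} {\em Fix $\omega,\omega_0,\gamma$ and a compact interval
$\mathcal K\subset(e_0,\omega_0)$ not containing $-\omega_0$. As
$j\to\infty$, $E_k-E_k^{\rm req}=O(1)$ uniformly for $E_k/j\in\mathcal K$. If
$0\notin\mathcal K$, the relative error is therefore $O(1/j)$.}

\medskip
This proves the conjecture for levels paired in increasing order, at the rate
suggested by the fit of Ref.~\cite{Relano}, and in a range that contains the
window used there. It makes no assertion about levels paired by their labels
$(m',n)$. The reason for the result is that the BOA preserves phase-space
volumes. The semiclassical density of states is well known
\cite{Brandes,Bastarrachea14}, and it has been written as a sum over bands in
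Ref.~\cite{Li}. What is needed here is a sharp remainder.

{\em Proof.} The constants now depend on the parameters and on $\mathcal K$.
Put $\hslash=1/j$ and $(\bar q,\bar p)=(q,p)/\sqrt j$. Let $\mathcal A(s,e)$
be the area of $\{\frac\omega2(\bar p^2+\bar q^2)+sB\le e\}$. Each band is a
single or a symmetric double well, and so it has
$j\mathcal A(m'/j,e)/2\pi+O(1)$ requantized levels below $je$. As $\mathcal A$
is bounded and monotone in $s$, their total number is
\begin{equation}
j^2\mathcal V(e)+O(j),\qquad
\mathcal V(e)=\frac1{2\pi}\int_{-1}^1\mathcal A(s,e)\,ds .
\label{eq:count}
\end{equation}
The area element of the unit sphere is $ds\,d\varphi$ around any axis. Hence
$(2\pi)^2\mathcal V(e)$ is also the volume below $e$ of the full classical
Dicke Hamiltonian. Its critical values are $e_0$ and $\pm\omega_0$, so
$\mathcal V'$ is continuous and positive near $\mathcal K$. It thus suffices
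to prove that Eq.~(\ref{eq:count}) also counts the exact levels.

We use the sharp Weyl law \cite{Helffer,Dimassi}. Consider a self-adjoint
$\hslash$-pseudodifferential operator with phase space $\mathbb R^4\ni\zeta$.
Assume that its symbol has an expansion in powers of $\hslash$ in the class
$S(1+|\zeta|^2)$, and that the principal symbol $p_0$ is bounded below by a
positive multiple of $|\zeta|^2$ at infinity. The number of eigenvalues below
$e$ is then
$(2\pi\hslash)^{-2}[\mathrm{vol}\{p_0\le e\}+O(\hslash)]$, uniformly on
compact sets of regular values of $p_0$.

To apply it, we introduce a Holstein-Primakoff boson $\mathsf b$ and put
$\mathsf n=\hslash\,\mathsf b^\dagger\mathsf b$. Then $J_z/j=\mathsf n-1$ and
$J_+/j=\sqrt\hslash\,\mathsf b^\dagger\sqrt{2-\mathsf n}$, on the subspace
$\mathsf n\le2$. For a small $\delta>0$, multiply the square root by a smooth
compactly supported cutoff with values in $[0,1]$, equal to one on
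$[0,2-\delta]$ and to zero above $2-\delta/2$. This turns $\mathcal H=H/j$
into an operator $\mathcal H_\delta$ on the whole two-boson space. By the
functional calculus \cite{Dimassi}, $\mathcal H_\delta$ satisfies the
hypotheses of the Weyl law.

Take smooth functions of $\mathsf n$ with $\chi_1^2+\chi_2^2=1$, where
$\chi_1$ vanishes above $2-2\delta$ and $\chi_2$ vanishes below $2-3\delta$.
Then $\chi_1\mathcal H\chi_1=\chi_1\mathcal H_\delta\chi_1$. On the support of
$\chi_2$, the spin factor multiplying $\bar q$ has norm $O(\sqrt\delta)$.
Completing the square in $\bar q$ shows that both operators are at least
$\omega_0-O(\delta)$ there. For either operator we have the localization
identity
\begin{equation}
\mathcal H=\sum_i\chi_i\mathcal H\chi_i
+\frac12\sum_i[\chi_i,[\chi_i,\mathcal H]] .
\end{equation}
Its last term is bounded by $O(\hslash^2)|\bar q|$, and hence by
$O(\hslash^2)(\mathcal H+\mathrm{const})$. By the min-max principle, the
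ordered eigenvalues of $\mathcal H$ and $\mathcal H_\delta$ below
$\omega_0-O(\delta)$ agree up to $O(\hslash^2)$. The same completion of the
square shows that their classical sublevel sets coincide in that range.
Choosing $\delta$ so small that the range contains a neighborhood of
$\mathcal K$, we obtain Eq.~(\ref{eq:count}) for the exact levels.
\hfill$\square$

\medskip
{\em Conclusions.-} We have proved that the approximate integrability of the
Dicke model holds with exponential accuracy, from a single atom to the
thermodynamic limit. One parameter, $\Lambda$, controls the size of the
dressing, the lifetime of the invariant and the sharpness of the band quantum
number. It sets the scale $j(4\gamma^2\omega)^{1/3}$ for the upper end of the
protected region in the superradiant wells, and the dependence on $\Lambda$ is
optimal up to the constant in the exponent. The $1/N$ accuracy of the
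requantized spectrum, by contrast, follows from Weyl's law and persists at
chaotic energies. The agreement of ordered levels at large $N$ is thus not a
test of integrability by itself.

The bounds on the dynamics are useful for every $N$. The statement on
individual eigenstates is informative only while $N$ is small compared with
$e^{c\Lambda}$. We have not determined the best value of $c$, nor proved that
chaos sets in when $\Lambda$ is of order one.

\end{document}
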